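\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sinc}{sinc}

\title{An elementary proof of the central limit theorem\\ for the zeros of random cosine polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aza\"is, Dalmao and Le\'on proved that the number of zeros in $[0,\pi]$ of $\sum_{k\le K}a_k\cos kt$, with independent standard Gaussian $a_k$, is asymptotically normal. We give a short proof that includes the convergence of the normalized variance to a finite positive limit, equal to that of the stationary model. We replace zeros by sign changes on a grid, and then replace the polynomial by a moving average of independent variables. One variance inequality controls both errors.
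\end{abstract}

\section{Introduction}

Let $a_k,b_k$ be independent standard Gaussian variables. Consider the \emph{cosine} and \emph{stationary} models
\[
T_K(t)=\frac1{\sqrt K}\sum_{k=1}^K a_k\cos kt,\qquad
X_K(t)=\frac1{\sqrt K}\sum_{k=1}^K (a_k\cos kt+b_k\sin kt).
\]
In either model, let $N_K$ be the number of zeros in $[0,\pi]$.

\begin{theorem}\label{main}
There is a constant $V^2$, the same for both models, such that $\frac1{15\pi}\le V^2<\infty$ and, as $K\to\infty$,
\[
\frac{\Var N_K}{\pi K}\to V^2,\qquad
\frac{N_K-\E N_K}{\sqrt{\pi K}}\Rightarrow \mathcal N(0,V^2).
\]
\end{theorem}

\paragraph{Known results.}
For $X_K$, the central limit theorem is due to Granville and Wigman \cite{GW}, whose integral formula for the constant gives $V^2\approx0.089$. They used two- and three-point Kac--Rice formulas and the $m$-dependent approximation of Malevich \cite{Mal} and Cuzick \cite{Cuz}. Aza\"is and Le\'on \cite{AL} gave a shorter proof by Wiener chaos.

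For $T_K$, the mean was found by Dunnage \cite{Dun}, and linear growth of the variance by Su and Shao \cite{SS} (see \cite{ADL} concerning the value of their constant). The central limit theorem, with the same $V^2\in(0,\infty)$ as for $X_K$, is the main result of Aza\"is, Dalmao and Le\'on \cite{ADL}. Their proof constructs the chaos expansion of the singular Kac counting integral and bounds local second moments through Dudley's theorem. It then uses Mehler's formula, Arcones' inequality and the contraction criterion of the fourth moment theorem. That $0<V^2<\infty$ is taken from the work on $X_K$.

Later papers go further with heavier tools. Do, Nguyen, Nguyen and Pritsker \cite{DNNP} extend the chaos method to random orthogonal polynomials. Gass \cite{Gas} obtains the asymptotics of all cumulants, for $X_K$ and other models, from Kac--Rice densities of all orders. For $X_K$, Huang, Su and Wang \cite{HSW} obtain the Wasserstein rate $K^{-1/2}\log^2K$ by the Malliavin--Stein method.

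\paragraph{What is new.}
Our contribution is the proof. It rests on Lemma~\ref{var}, which bounds the variance of a sum of \emph{differences} of even functions of two Gaussian families by a multiple of the sum of the variances. With this lemma, the error made in approximating $N_K$ is controlled by the probability of an error in a single grid cell. We never estimate the correlation between the zeros at two places. The proof needs no two-point Kac--Rice formula, no expansion of a Dirac mass, no fourth moment theorem, and no earlier result on either model. It does not give the rate of \cite{HSW} or the higher moments of \cite{Gas}.

Besides basic facts about Gaussian vectors, Fourier series and analytic functions, we use three classical results.
\begin{itemize}
\item[(A)] The Hermite polynomials $H_\alpha$, defined by $e^{\langle h,x\rangle-|h|^2/2}=\sum_\alpha H_\alpha(x)h^\alpha/\alpha!$, form an orthogonal basis of $L^2$ of the standard Gaussian measure on $\R^d$, with $\|H_\alpha\|^2=\alpha!$.
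\item[(B)] (Jensen's formula.) An entire function $G$ with $G(x_0)\ne0$ has at most $\log\big(\max_{|z-x_0|=eR}|G(z)|/|G(x_0)|\big)$ zeros in the disc $|z-x_0|\le R$.
\item[(C)] (Hoeffding and Robbins \cite{HR}.) Let $(\xi_j)$ be i.i.d., let $\phi$ be bounded and measurable, and let $W_m=\sum_{j=1}^m\phi(\xi_{j-L},\dots,\xi_{j+L})$. Then $\Var W_m/m$ tends to some $\tau^2\in[0,\infty)$, and $(W_m-\E W_m)/\sqrt m\Rightarrow\mathcal N(0,\tau^2)$.
\end{itemize}

\paragraph{Borrowed ideas.}
Reduction to finite-range dependence goes back to \cite{Mal,Cuz}; see \cite{WLL} for a recent use of truncated moving averages. Sign changes on a grid (as in \cite{BDFZ}), divided differences (as in \cite{Gas}) and Jensen's formula are standard tools for counting zeros. The version of Lemma~\ref{var} for a single family of scalar variables is known \cite{Cha,GZ}; we have not found the two-family version in the literature. Our lower bound on $V^2$ is an elementary form of the usual second-chaos bound \cite{Slu,LR}.

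\paragraph{Notation.}
We write $\sd=\sqrt{\Var}$, which satisfies the triangle inequality. The letters $c,C$ denote positive absolute constants that may change from line to line, and $c_\delta,C_\delta$ may depend on $\delta$.

\section{The variance inequality}

Let $\omega$ be a standard Gaussian vector in $\R^d$. Consider a finite family $(Z_j)$ of Gaussian vectors, each a linear function of $\omega$. Call it \emph{$B$-Bessel} if, for some $\kappa>0$,
\[
\Cov Z_j\ge\kappa I\quad\text{for every }j,\qquad
\sum_j|Z_j|^2\le\kappa B\,|\omega|^2\quad\text{for every value of }\omega.
\]

\begin{lemma}\label{var}
Let $(Z_j)$ and $(Z'_j)$ be $B$-Bessel families. Let $f_j$ be a bounded measurable even function of $Z_j$, and let $g_j$ be a bounded measurable even function of $Z_j'$. Then
\[
\Var\sum_j(f_j-g_j)\le 2B\sum_j\Var(f_j-g_j).
\]
In particular, $\Var\sum_jf_j\le2B\sum_j\Var f_j$.
\end{lemma}

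\begin{proof}
Write $Z_j=\Lambda_j\omega$, and let $P_j=\Lambda_j^{T}(\Lambda_j\Lambda_j^{T})^{-1}\Lambda_j$ be the orthogonal projection onto the row space of $\Lambda_j$. Then $f_j$ depends only on $P_j\omega$. Since $\Lambda_j\Lambda_j^T=\Cov Z_j\ge\kappa I$, we have $|P_jh|^2\le|\Lambda_jh|^2/\kappa$. Define $Q_j$ from $Z'_j$ in the same way. Then
\begin{equation}\label{proj}
\sum_j|P_jh|^2\le B|h|^2,\qquad \sum_j|Q_jh|^2\le B|h|^2\qquad(h\in\R^d).
\end{equation}

For a bounded measurable $f$ on $\R^d$, put $\tilde f(h)=\E f(\omega+h)=\E[f(\omega)e^{\langle h,\omega\rangle-|h|^2/2}]$, so that $\partial^\alpha\tilde f(0)=\E[fH_\alpha]$. If $f$ is even, then $\nabla\tilde f(0)=0$, and (A) gives
\[
\Var f=\sum_{|\alpha|\ge2}\frac{(\partial^\alpha\tilde f(0))^2}{\alpha!}
=\sum_{q\ge2}\frac1{q!}\sum_{i_3,\dots,i_q}\big\|\nabla^2\partial_{i_3}\cdots\partial_{i_q}\tilde f(0)\big\|^2 .
\]
Here $\nabla^2$ is the Hessian and $\|\cdot\|$ is the Hilbert--Schmidt norm. Fix $q$ and $i_3,\dots,i_q$, and let $\Phi_j,\Psi_j$ be these Hessians for $f_j,g_j$. Put $M_j=\Phi_j-\Psi_j$ and $M=\sum_jM_j$. It suffices to prove that $\|M\|^2\le2B\sum_j\|M_j\|^2$.

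The function $\tilde f_j$ and its derivatives are invariant under translations in $\ker P_j$, so $\Phi_j=P_j\Phi_j$. Likewise $\Psi_j=\Psi_jQ_j$. Hence $(I-P_j)M_j(I-Q_j)=0$, that is,
\[
M_j=P_jM_j+(I-P_j)M_jQ_j .
\]
By Cauchy--Schwarz and Pythagoras,
\begin{align*}
\|M\|^2&=\sum_j\Big(\langle P_jM,P_jM_j\rangle+\langle MQ_j,(I-P_j)M_j\rangle\Big)\\
&\le\Big(\sum_j\big(\|P_jM\|^2+\|MQ_j\|^2\big)\Big)^{1/2}\Big(\sum_j\|M_j\|^2\Big)^{1/2}.
\end{align*}
By \eqref{proj}, applied to the columns and the rows of $M$, the first factor is at most $\sqrt{2B}\,\|M\|$.
\end{proof}

\section{Rescaling}\label{setup}

We treat both models at once. Let $K\ge2$, $n=2K+1$ and $\lambda_k=2\pi k/n$. Put
\[
F(x)=\frac2{\sqrt n}\sum_{k=1}^Ka_k\cos\lambda_kx
\qquad\text{or}\qquad
F(x)=\sqrt{\frac2n}\sum_{k=1}^K(a_k\cos\lambda_kx+b_k\sin\lambda_kx),
\]
and set $\theta=1$ in the first case and $\theta=0$ in the second. Then $N_K$ is the number of zeros of $F$ in $[0,n/2]$. Let $\omega$ list the coefficients and one more independent standard Gaussian variable $a_0$, so that its dimension is at most $n$. In both cases
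\begin{equation}\label{fourier}
F(x)=\sum_{|k|\le K}\gamma_ke^{i\lambda_kx},\qquad |\lambda_k|<\pi,\qquad n\sum_k|\gamma_k|^2\le2|\omega|^2 .
\end{equation}

Almost surely, $N_K\le2K$, the function $F$ does not vanish on any prescribed countable set, and all its real zeros are simple. For the last claim, write $F=a_ku+G$, where $k\in\{1,2\}$, $u$ is a multiple of $\cos\lambda_kx$, and $G$ is independent of $a_k$. A multiple zero at which $u\ne0$ makes $-a_k$ one of the countably many critical values of $G/u$, and this has probability zero. As $\cos\lambda_1x$ and $\cos\lambda_2x$ have no common zero, the claim follows.

In terms of the Dirichlet kernel $D(x)=\frac1n\sum_{|k|\le K}e^{i\lambda_kx}=\frac{\sin\pi x}{n\sin(\pi x/n)}$, the covariance of $F$ is
\[
r(x,y)=D(x-y)+\theta D(x+y)-\frac{1+\theta}n .
\]
This formula has two consequences. First, $D(0)=1$ and $D$ vanishes on $\Z\setminus n\Z$, so
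\begin{equation}\label{iid}
\xi_j=F(j)+\sqrt{\tfrac{1+\theta}n}\,a_0\quad(1\le j\le K)\quad\text{are independent standard Gaussian variables.}
\end{equation}
Second, let $A=\lceil K^{1/4}\rceil$, $J=\{A,A+1,\dots,K-A-1\}$ and $\sinc x=\frac{\sin\pi x}{\pi x}$. As $K\to\infty$,
\begin{equation}\label{limit}
r(j+s,j+t)\to\sinc(s-t),
\end{equation}
uniformly for $j\in J$ and for $s,t$ in bounded subsets of $\mathbb C$. Indeed, $D\to\sinc$ locally uniformly, and $D(2j+z)\to0$ because $|n\sin(\pi(2j+z)/n)|\ge2\operatorname{dist}(2j+\operatorname{Re}z,\,n\Z)\ge4A-2|z|$. By Cauchy's formula, the derivatives in \eqref{limit} converge in the same way.

For $\delta>0$, put $\Delta F(x)=(F(x+\delta)-F(x))/\delta$ and
\[
Z(x)=\big(F(x),\,\Delta F(x),\,\Delta^2F(x)\big).
\]

\begin{lemma}\label{bessel}
There are $K_0$ and $\delta_0\in(0,\frac12]$ such that, for $K\ge K_0$, $\delta\le\delta_0$ and $s\in[0,1]$,
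\[
cI\le\Cov Z(j+s)\le CI\quad(j\in J),\qquad \sum_{j\in J}|Z(j+s)|^2\le C|\omega|^2 .
\]
In particular, the family $(Z(j+s))_{j\in J}$ is $C$-Bessel.
\end{lemma}

\begin{proof}
The difference quotient $\Delta^pF(x)$ is a weighted average of $F^{(p)}$ over $[x,x+p\delta]$. So by \eqref{limit}, as $K\to\infty$ and $\delta\to0$, the matrix $\Cov Z(j+s)$ tends, uniformly in $j$ and $s$, to
\[
\big((-1)^q\sinc^{(p+q)}(0)\big)_{0\le p,q\le2}=
\begin{pmatrix}1&0&-\pi^2/3\\0&\pi^2/3&0\\-\pi^2/3&0&\pi^4/5\end{pmatrix},
\]
which is positive definite. Next, $\Delta$ multiplies $\gamma_k$ by $(e^{i\lambda_k\delta}-1)/\delta$, whose modulus is at most $\pi$. Parseval's identity on $\Z/n\Z$ and \eqref{fourier} therefore give $\sum_{j=1}^n|\Delta^pF(j+s)|^2\le2\pi^{2p}|\omega|^2$.
\end{proof}

From now on $K\ge K_0$, and $\delta\le\delta_0$ is a negative power of $2$.

\section{From zeros to sign changes}

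Let $S_\delta$ be the number of sign changes of $F$ along the grid $\delta\Z\cap[A,K-A]$:
\[
S_\delta=\sum_{s\in\delta\Z\cap[0,1)}\ \sum_{j\in J}\one\{F(j+s)F(j+s+\delta)<0\}.
\]

\begin{lemma}\label{signs}
$\sd(N_K-S_\delta)\le C\sqrt{\delta K}+CK^{1/4}$.
\end{lemma}

\begin{proof}
Let $\chi(x)$ be the indicator that $F(x),F(x+\delta),F(x+2\delta)$ alternate in sign. It is an even function of $Z(x)$. Halving a cell creates two sign changes if the signs alternate, and none otherwise. So almost surely
\[
S_\delta-S_{2\delta}=2\sum_{s\in2\delta\Z\cap[0,1)}\ \sum_{j\in J}\chi(j+s).
\]
If $u,v,w$ alternate in sign, then $|u-2v+w|=|u|+2|v|+|w|$, which is at least $|u|$ and at least $|v-u|$. Hence $\chi(x)=1$ forces
\[
|F(x)|\le\delta^2|\Delta^2F(x)|\qquad\text{and}\qquad|\Delta F(x)|\le\delta|\Delta^2F(x)| .
\]
By Lemma~\ref{bessel}, the density of $Z(j+s)$ at $z\in\R^3$ is at most $Ce^{-c|z|^2}$. Therefore
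\[
\Var\chi(j+s)\le\E\chi(j+s)\le C\int_\R(2\delta^2|y|)(2\delta|y|)\,e^{-cy^2}dy\le C\delta^3 .
\]
Applying Lemma~\ref{var} for each of the $1/(2\delta)$ values of $s$, we get
\[
\sd(S_\delta-S_{2\delta})\le\delta^{-1}\sqrt{CK\delta^3}\le C\sqrt{\delta K}.
\]
Let $N^*$ be the number of zeros in $[A,K-A]$. The zeros are simple, so for fixed $K$ we have $S_\delta\to N^*$ almost surely as $\delta\to0$. The convergence also holds in $L^2$, since $S_\delta\le2K$. Summing the last bound over the meshes $\delta/2,\delta/4,\dots$ gives $\sd(N^*-S_\delta)\le C\sqrt{\delta K}$.

The other $N_K-N^*$ zeros lie within distance $A+1$ of $x_0=0$ or $x_0=n/2$. By \eqref{fourier} and Cauchy--Schwarz, $|F(z)|\le2|\omega|e^{\pi|\operatorname{Im}z|}$. By (B) and the inequality $\log u\le\sqrt u$, the number of zeros within distance $A+1$ of $x_0$ is at most
\[
e\pi(A+1)+\sqrt{2|\omega|}+\big|\log|F(x_0)|\big| .
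\]
This has $L^2$ norm at most $CK^{1/4}$, because $\E|\omega|\le\sqrt n$ and $F(x_0)$ is centered Gaussian with variance $2(1+\theta)K/n\in[\frac23,2]$.
\end{proof}

\section{From sign changes to a moving average}

Let $L\ge2$ be an integer, and let $K$ be so large that $A>L$. For $j\in J$ and $s\in[0,1]$, we approximate $F(j+s)$ by the truncated sampling series
\[
Y_j(s)=\sum_{|k|\le L}\sinc(s-k)\,\xi_{j+k},
\]
and we put
\[
W_{\delta,L}=\sum_{s\in\delta\Z\cap[0,1)}\ \sum_{j\in J}\one\{Y_j(s)Y_j(s+\delta)<0\}.
\]

\begin{lemma}\label{moving}
For fixed $\delta$, we have $\displaystyle\lim_{L\to\infty}\limsup_{K\to\infty}K^{-1/2}\sd(S_\delta-W_{\delta,L})=0$.
\end{lemma}

\begin{proof}
The numbers $\sinc(s-k)$, $k\in\Z$, are the Fourier coefficients of $t\mapsto e^{ist}$ on $[-\pi,\pi]$, so their squares sum to $1$. Also $\E[F(j+s)\xi_{j+k}]=r(j+s,j+k)$. Hence \eqref{iid} and \eqref{limit} give, uniformly for $j\in J$ and $s\in[0,1]$,
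\begin{equation}\label{close}
\E\big(F(j+s)-Y_j(s)\big)^2=\sum_{|k|>L}\sinc^2(s-k)+o(1)\le\frac4{\pi^2L}+o(1)\le\frac1L,
\end{equation}
once $K$ is large in terms of $L$. If $uv\le0$, then $|u|\le|u-v|$. Since $\Var F(j+s)\ge c$, Chebyshev's inequality yields
\begin{equation}\label{disagree}
\begin{split}
\Prob\big(F(j+s)Y_j(s)\le0\big)
&\le\Prob\big(|F(j+s)|\le L^{-1/3}\big)+\Prob\big(|F(j+s)-Y_j(s)|\ge L^{-1/3}\big)\\
&\le CL^{-1/3}.
\end{split}
\end{equation}

Fix $s\in\delta\Z\cap[0,1)$, and consider the two families
\[
U_j=\big(F(j+s),F(j+s+\delta)\big),\qquad U'_j=\big(Y_j(s),Y_j(s+\delta)\big)\qquad(j\in J).
\]
The vector $U_j$ is the image of $Z(j+s)$ under the surjection $(z_0,z_1,z_2)\mapsto(z_0,z_0+\delta z_1)$. So Lemma~\ref{bessel} gives $\Cov U_j\ge c_\delta I$ and $\sum_j|U_j|^2\le C|\omega|^2$. By \eqref{close}, $\sd\langle v,U_j'\rangle\ge\sqrt{c_\delta}-\sqrt{2/L}$ for every unit vector $v$. Thus $\Cov U'_j\ge\frac14c_\delta I$ when $L\ge8/c_\delta$. The $\xi_i$ are orthonormal linear forms in $\omega$, so $\sum_i\xi_i^2\le|\omega|^2$. The triangle inequality in $\ell^2(J)$ then gives, for every $t\in[0,1]$,
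\[
\Big(\sum_{j\in J}Y_j(t)^2\Big)^{1/2}\le|\omega|\sum_{|k|\le L}|\sinc(t-k)|\le C|\omega|\log L .
\]
So for large $L$, both families are $C_\delta\log^2L$-Bessel.

Let $f_j$ and $g_j$ be the even function $(u,v)\mapsto\one\{uv<0\}$ evaluated at $U_j$ and at $U_j'$. By \eqref{disagree} at $s$ and $s+\delta$, we have $\Var(f_j-g_j)\le\Prob(f_j\ne g_j)\le CL^{-1/3}$. Applying Lemma~\ref{var} and summing over the $1/\delta$ values of $s$, we obtain
\[
\sd(S_\delta-W_{\delta,L})\le C_\delta\sqrt K\,L^{-1/6}\log L. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\paragraph{Convergence.}
Let $\eps>0$. By Lemmas~\ref{signs} and~\ref{moving}, we can choose first $\delta$ and then $L$ so that, in both models,
\begin{equation}\label{approx}
\limsup_{K\to\infty}K^{-1/2}\sd(N_K-W_{\delta,L})\le\eps .
\end{equation}
Now $W_{\delta,L}=\sum_{j\in J}\phi(\xi_{j-L},\dots,\xi_{j+L})$, where $|J|\sim K$ and the bounded function $\phi$ depends only on $\delta$ and $L$. By \eqref{iid} and (C), there is a finite $\tau_\eps\ge0$, the same for both models, such that
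\[
K^{-1/2}\sd W_{\delta,L}\to\tau_\eps,\qquad
K^{-1/2}(W_{\delta,L}-\E W_{\delta,L})\Rightarrow\mathcal N(0,\tau_\eps^2).
\]
By \eqref{approx}, the upper and lower limits of $K^{-1/2}\sd N_K$, in both models, are within $\eps$ of $\tau_\eps$. Since $\eps$ is arbitrary, these four limits have a common finite value $\tau$, and $|\tau-\tau_\eps|\le\eps$. From \eqref{approx} and $|e^{ix}-e^{iy}|\le|x-y|$ we also get, for real $t$,
\[
\limsup_{K\to\infty}\Big|\E e^{it(N_K-\E N_K)/\sqrt K}-e^{-t^2\tau_\eps^2/2}\Big|\le|t|\eps .
\]
Letting $\eps\to0$ proves both limits in Theorem~\ref{main}, with $V^2=\tau^2/\pi$.

\paragraph{Positivity.}
Since $\tau$ is common to the two models, we may work with $X_K$. For $v\in(0,\infty)^K$, let $\E_v$ denote expectation when $a_k$ and $b_k$ have variance $v_k$. This law has the same null sets as the original one. Under it, $X_K$ is stationary with correlation function $\rho(t)=\sum_kv_k\cos kt/\sum_kv_k$. Two centered jointly Gaussian variables with correlation $\rho$ have opposite signs with probability $\frac1\pi\arccos\rho$, by rotation invariance in the plane. Counting sign changes on a grid of mesh $\pi/m$ and using bounded convergence, we recover Rice's formula for the mean:
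\[
\E_vN_K=\lim_{m\to\infty}\frac m\pi\arccos\rho(\pi/m)=\Big(\frac{\sum_kv_kk^2}{\sum_kv_k}\Big)^{1/2}.
\]
Differentiate in $v_k$ at $v=(1,\dots,1)$. On the left we may differentiate the Gaussian density under the integral, because $N_K$ is bounded. With $\zeta_k=\frac12(a_k^2+b_k^2)-1$ and $\mu=\frac1K\sum_kk^2\sim K^2/3$, the result is
\[
\E[N_K\zeta_k]=\frac{k^2-\mu}{2K\sqrt\mu}.
\]
The $\zeta_k$ are centered and orthonormal, so Bessel's inequality gives
\[
\frac{\Var N_K}K\ge\sum_{k=1}^K\frac{(k^2-\mu)^2}{4K^3\mu}\longrightarrow\frac34\int_0^1\Big(x^2-\frac13\Big)^2dx=\frac1{15}.
\]
Hence $V^2\ge1/(15\pi)$. \qed

\end{document}
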